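\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\roman{enumi})}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spa}{Spa}
\newcommand{\red}{\mathrm{red}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ol}{\overline}
\title{Formal nearby cycles without algebraizability}
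\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We remove the algebraizability and compactifiability assumptions from Mieda's comparison theorems for formal nearby cycles. When the residue field of the base is perfect, we treat all quasi-excellent formal schemes. We show that all of Mieda's nearby cycles are constructible, have a rigid-geometric description and satisfy the continuity theorem. For an imperfect residue field, the comparison theorems hold for special formal schemes, but the comparison with Berkovich's nearby cycle can fail for the formal spectrum of a complete regular local ring.
\end{abstract}

\section{Introduction}
Let $R$ be a complete discrete valuation ring with uniformizer $\varpi$ and separably closed residue field $k$. Berkovich \cite{B94,B96} attached to a special formal scheme $\cX$ over $R$ a complex $R\Psi^\ad_\cX\Lambda$ on $\cX_\red$, the direct image of $\Lambda=\Z/\ell^r\Z$ from the geometric generic fiber $t(\cX)_{\ol\eta}$. Mieda \cite{Mi} constructed variants $R\Psi_{\cX,\cZ}\Lambda$ for an excellent formal scheme with separated reduction and a pair $\cZ=(\cZ_1,\cZ_2)$ of closed formal subschemes $\cZ_1\subset\cZ_2\subset\cX_s$. On $\Spf A$ they are obtained from the nearby cycles of $\Spec A$ by imposing supports in $Z_2\setminus Z_1$. One writes $R\Psi_\cX\Lambda$ for $\cZ=(\varnothing,\cX_s)$ and $R\Psi_{\cX,c}\Lambda$ for $\cZ=(\varnothing,\cX_\red)$.

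Mieda's main theorem \cite[Theorem 1.1]{Mi} contains two comparisons with rigid geometry. First, $R\Psi_\cX\Lambda\cong R\Psi^\ad_\cX\Lambda$ if $\cX$ is locally algebraizable or $\varpi$-adic. Second, $R\Psi_{\cX,c}\Lambda$ computes the compactly supported cohomology of $t(\cX)_{\ol\eta}$ if $\cX$ is quasi-compact, separated, pseudo-compactifiable and locally algebraizable.

Both kinds of nearby cycles make sense whenever $\cX_\red$ is quasi-excellent (Section \ref{sec:constr}). We prove the following.

\begin{thm}\label{main}
Let $\cX$ be a locally noetherian formal scheme over $\Spf R$ with $\cX_\red$ quasi-excellent, and let $\cZ$ be a pair as above. Assume that
\begin{equation}\tag{$*$}
\text{$k$ is perfect, or $\cX$ is special.}
\end{equation}
\begin{enumerate}
\item The natural morphism $\varepsilon^*\colon R\Psi_\cX\Lambda\to R\Psi_\cX^\ad\Lambda$ is an isomorphism.
\item Let $\W_n(\cZ_a)\subset t(\cX)_\eta$ be the open set where $|\varpi|\le|z|^n$ for some local section $z$ of the ideal of $\cZ_a$. Let $R\Psi^\ad_{\cX,\cZ,n}\Lambda$ be the complex on $\cX_\red$ given by the cohomology of $\W_n(\cZ_1)_{\ol\eta}$ relative to $\W_n(\cZ_2)_{\ol\eta}$. There is a functorial isomorphism
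\[
R\Psi_{\cX,\cZ}\Lambda\cong\varinjlim_nR\Psi^\ad_{\cX,\cZ,n}\Lambda.
\]
\item If $\cX$ is special and separated, there is a natural isomorphism
\[
H^q_c\bigl(t(\cX)_{\ol\eta},\Lambda\bigr)\cong H^q_c(\cX_\red,R\Psi_{\cX,c}\Lambda).
\]
\item If $k$ is perfect, the sheaves $R^q\Psi_{\cX,\cZ}\Lambda$ are constructible.
\item Let $k$ be perfect, and let $\cX_\red$ be quasi-compact and finite-dimensional. There is an ideal of definition $\mathcal J$, independent of $r$, such that every $R$-automorphism of $(\cX,\cZ)$ which is trivial modulo $\mathcal J$ acts as the identity on $R\Psi_{\cX,\cZ}\Lambda$.
\end{enumerate}
Without $(*)$, assertion i) can fail for $\cX=\Spf\ol k[[\varpi,T]]$ with a suitable $R$-algebra structure.
\end{thm}

The closest result obtained since \cite{Mi} is Berkovich's \cite{B15}. He proved constructibility and continuity of $R\Psi^\ad_\cX\Lambda$ for all special formal schemes, using a version of Gabber's uniformization theorem. We do not claim the special case of i) as new, since it belongs to that circle of results. Theorem \ref{main} goes further by allowing arbitrary $\cZ$, and formal schemes with no finiteness condition over $R$. In the $\varpi$-adic case, iii) is known; see \cite[Lemma 2.13]{Hu98}, \cite{GW} and \cite[Appendix A]{HZ}.

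Continuity for general $\cZ$ is posed as a problem at the end of \cite[\S4.1]{Mi}, where the obstacle is the absence of a rigid-geometric interpretation. Part ii) supplies one. For perfect $k$, Theorem \ref{cont} and part v) solve the problem, together with the accompanying question on smoothness of group actions. The latter was known for $p$-adic linear algebraic groups \cite{IM}. For special $\cX$ over an imperfect $k$ we do not prove iv) for general $\cZ$, and we obtain continuity only on each constructible subsheaf.

The proof has two main ingredients. One is the extension of Deligne's finiteness theorem for nearby cycles to all quasi-excellent $R$-schemes, for perfect $k$ (Theorem \ref{fin}). The other expresses nearby cycles with supports as an inductive limit over tubes (Proposition \ref{tube}). This gives iii) directly, and its dual gives i).

Section 2 recalls the tools and adapts Gabber's proof of uniformization to our setting. Section 3 contains the scheme-theoretic results. Section 4 proves the comparison and continuity theorems and gives the counterexample.

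\bigbreak
\noindent\textbf{Notation}\quad
Let $F$ be the fraction field of $R$, $\ol F$ a separable closure, and $G=\mathrm{Gal}(\ol F/F)$. The prime $\ell$ is invertible in $R$. Sheaves are \'etale sheaves of $\Lambda$-modules. Fibers and limits of complexes are taken in derived $\infty$-categories.

For an $R$-scheme $X$ and $L\in D^+(X_\eta,\Lambda)$, put $\Theta_XL=(Rj_{X*}L)|_{X_s}$, where $j_X\colon X_\eta\to X$ is the inclusion. Let $\cC$ be the module of locally constant functions $G\to\Lambda$. Left translation makes it a sheaf on $\Spec F$, and right translation makes $G$ act on this sheaf. We also write $\cC$ for its pull-backs. Thus the usual nearby cycle complex is $R\psi_X\Lambda=\Theta_X\cC$.

\section{Preliminaries}
\subsection{Preliminaries on \'etale cohomology}
We use the following results.
\begin{itemize}
\item[(A)] (Gabber \cite[XIII, XVII, XVIII]{ILO}) For a morphism $f$ of finite type between quasi-excellent noetherian $R$-schemes, $Rf_*$ preserves $D^b_c$ and $D^+_c$. It has finite cohomological dimension if the schemes are finite-dimensional. Separated schemes of finite type over a complete noetherian local $R$-algebra carry involutive duality functors $D$ on $D^b_c$, exchanging $Rf_*$ with $Rf_!$ and $f^*$ with $Rf^!$.
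\item[(B)] (Gabber \cite[Main Theorem 1]{KS}) An $I$-adically complete noetherian ring $A$ is quasi-excellent if $A/I$ is. Recall also that the map from a quasi-excellent ring to an adic completion is regular.
\item[(C)] Direct images under quasi-compact quasi-separated morphisms commute with regular base change, by \cite{Po} and smooth base change. Hence so do $\Theta$ and $Rj^!$ for immersions $j$ of noetherian schemes.
\item[(D)] (Gabber \cite{Ga}) If $(A,I)$ is a henselian pair, then $R\Gamma(\Spec A,L)=R\Gamma(\Spec A/I,L)$ for all $L\in D^+$. Whether $(A,I)$ is henselian depends only on the non-unital ring $I$ \cite[Tag 09XI]{St}.
\item[(E)] (Huber \cite[Theorem 3.5.13]{Hu}) If $T$ is a noetherian $R$-scheme with $\varpi$-adic completion $\widehat T$, then $\Theta_TL$ is the direct image of the pull-back of $L$ under the specialization morphism $t(\widehat T)_\eta\to T_s$.
\end{itemize}

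An inverse system of sheaves $(H_n)$ is \emph{pro-zero} if for each $n$ some transition map $H_m\to H_n$ vanishes. Let $K\to(K_n)$ be a morphism from a complex to an inverse system, all terms being uniformly bounded below. We call it a \emph{pro-isomorphism} if the cohomology sheaves of its fibers are pro-zero in each degree. This notion is stable under direct images and fibers. It implies that $K=R\varprojlim K_n$, and that $\cH^qK\to\cH^qK_n$ is injective for $n$ large in terms of $q$.

\subsection{Preliminaries on uniformization}
In this subsection only, $k$ is perfect but need not be separably closed. A \emph{pair} $(X,Z)$ is a quasi-excellent noetherian $R$-scheme with a closed subset $Z\supset X_s$.

\begin{defn}
A pair $(\Spec B,Z)$ is \emph{semistable} if $R\to B$ factors through the ring of integers $R'$ of a finite extension of $F$, and there are $t_1,\dots,t_b\in B$ such that:
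\begin{itemize}
\item[(a)] at each point $B$ is regular, and the $t_i$ which vanish there form part of a regular system of parameters;
\item[(b)] $t_1\cdots t_a$ is the image of a uniformizer $\varpi'$ of $R'$, for some $a\le b$;
\item[(c)] $Z\subset V(t_1\cdots t_b)$.
\end{itemize}
A pair $(X,Z)$ is \emph{uniformizable} if $X$ has a finite $h$-covering consisting of $Z$ and of schemes $X_i$ such that $(X_i,Z\times_XX_i)$ is semistable.
\end{defn}

A finite family of morphisms of finite type is an $h$-covering if and only if valuation rings lift to it after extension. Equivalently, it is refined by an open covering of a proper surjective $X$-scheme \cite{Ry}. The second description shows that $h$-coverings descend through filtered limits. It also gives the following fact.
\begin{itemize}
\item[(H)] If each member of an $h$-covering of $X$ is replaced by an open neighborhood of its fiber over $x\in X$, one still has an $h$-covering over a neighborhood of $x$.
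\end{itemize}
Uniformizability is preserved by regular base change and can be proved on the members of an $h$-covering. If $Z$ is nowhere dense, it can be omitted from the covering: compose a given valuation with one supported at a generic point of $X$. In proving uniformizability we may therefore enlarge $Z$, as long as it stays nowhere dense.

If $\operatorname{char}k=p>0$, call an extension field $\kappa$ of $k$ \emph{small} if $\kappa^{p^\infty}=\bigcap_n\kappa^{p^n}$ is algebraic over $k$. In characteristic zero, call every extension small.

\begin{lem}\label{small}
Finite extensions of small fields are small. If a complete noetherian local domain over $k$ has small residue field, then its fraction field is small.
\end{lem}
\begin{proof}
Let $\kappa'/\kappa$ be finite and $a\in\kappa'^{p^\infty}$. All $a^{1/p^n}$ lie in the separable closure of $\kappa$ in $\kappa'$. So the characteristic polynomial of $a$ for that separable extension has coefficients in $\kappa^{p^\infty}$. This proves the first claim.

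For the second we may now assume that the domain is normal. A nonzero element of its fraction field which is a $p^n$th power for all $n$ has valuation zero at every prime of height one, so it is a unit. Hence the field of such elements embeds in the residue field.
\end{proof}

The next proposition is a relative form of Gabber's weak uniformization theorem. Its proof follows his method \cite[III--VII]{ILO}; compare \cite{B15} for special formal schemes.

\begin{prop}\label{unif}
Let $(X,Z)$ be a pair. Every $x\in X_s$ with small residue field has a uniformizable open neighborhood.
\end{prop}
\begin{proof}
We use induction on $d=\dim\cO_{X,x}$, for all $R$ at once. If $d=0$, a neighborhood of $x$ lies in $Z$. Let $d\ge1$.

\emph{Step 1. Let $A$ be a complete noetherian local domain of dimension $d$, with $\varpi$ in its maximal ideal and with small residue field $\kappa$. Then any pair $(\Spec A,Z)$ is uniformizable.}

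We may assume that $Z\ne\Spec A$, so $\varpi\ne0$, and that $A$ is normal. By Lemma \ref{small}, the primes $\mathfrak p$ minimal over $\varpi A$ have small residue fields. This is the hypothesis of Epp's theorem (\cite{Ep}, \cite[Tag 09F9]{St}), according to which $R\to A_{\mathfrak p}$ acquires ramification index one after a finite extension of $F$ and normalization. As $k$ is perfect, the resulting extensions are formally smooth, so this property persists under further finite extensions. We extend $R$ and replace $A$ by the normalization of a component of its base change. Then $A/\varpi$ is reduced, and it is equidimensional of dimension $d-1$. If $d=1$, we are done.

Let $d\ge2$. The Cohen--Gabber theorem \cite[IV, 2.1.1]{ILO} gives a subring $\kappa[[x_1,\dots,x_{d-1}]]$ over which $A/\varpi$ is finite and generically \'etale. Its coefficient field contains $k$; this is automatic in characteristic $p$ and can be arranged in characteristic zero. Let $V$ be a complete discrete valuation ring over $R$ with uniformizer $\varpi$ and residue field $\kappa$. It is formally smooth over $R$. Hence we obtain a finite injective $R$-homomorphism
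\[
P=V[[x_1,\dots,x_{d-1}]]\longrightarrow A
\]
which is \'etale over the prime $\varpi P$. Choose a non-unit $h\in P\setminus\varpi P$ such that $A[1/h]$ is \'etale over $P$ and $Z\subset V(\varpi h)$.

After a substitution $x_i\mapsto x_i+x_{d-1}^{N_i}$ $(i<d-1)$ and Weierstrass preparation, $h$ is a distinguished polynomial in $x_{d-1}$ over $P_0=V[[x_1,\dots,x_{d-2}]]$. Then $P$ is the $h$-adic completion of $P_0[x_{d-1}]$. By \cite[Th\'eor\`eme 5]{El}, a finite $P$-algebra \'etale outside $V(h)$ comes from a finite algebra over the henselization of $P_0[x_{d-1}]$ along $h$. So $A$ comes from a finite algebra over an \'etale $P_0[x_{d-1}]$-algebra. This gives a regular morphism $\Spec A\to C$ with $C$ affine and quasi-finite over $P_0[x_{d-1}]$. After shrinking $C$ around the image of the closed point, it is integral with generic fiber of dimension one over $P_0$. Compactifying, we are reduced to uniformizing a pair $(C,Z)$ with $Z\ne C$, where $C$ is integral and projective over $P_0$ with one-dimensional generic fiber.

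By de Jong (\cite[Theorem 2.4]{dJ2}, \cite[Theorem 5.8]{dJ1}), there are alterations $T\to\Spec P_0$ and $C'\to C$, and a split semistable curve $C'\to T$, with the following properties. The curve is smooth outside a proper closed subset $\Sigma\subset T$. The inverse image of $Z$ lies in the union of $C'_\Sigma$ and finitely many disjoint sections through the smooth locus. We may assume $\Sigma\supset T_s$. The induction hypothesis applies at all closed points of $T$, so $(T,\Sigma)$ is uniformizable. We may therefore replace it by a semistable pair with $\Sigma=V(t_1\cdots t_b)$.

By \cite[Proposition 3.6]{dJ1}, a modification centered in the singular locus makes $C'$ regular and keeps it a semistable curve, smooth outside $\Sigma$. At a node it has an \'etale local equation $uv=t_j$. Replacing $t_j$ by $u,v$ gives (a)--(c). At a smooth point we use the $t_j$ and an equation of the section through that point, if there is one. This finishes Step 1.

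\emph{Step 2. The proposition holds if $X$ is regular.}

We may assume that $X$ is affine and integral and that $Z=V(g)$ with $g\ne0$. Let $(A,\mathfrak m)$ be the henselization of $\cO_{X,x}$. Step 1 gives an $h$-covering of $\Spec\widehat A$ by semistable pairs $(\Spec B,V(g))$. Since $\widehat A$ and $B$ are regular, we may refine it so that
\[
B=\widehat A[y_1,\dots,y_m]/(f_1,\dots,f_c),
\]
where at each point of $\Spec B$ the $f_j$ and the vanishing $t_i$, lifted to polynomials, are linearly independent in the cotangent space of $\mathbb A^m_{\widehat A}$. On the closed fiber this condition depends only on the polynomials modulo $\mathfrak m^2$.

Consider the polynomials, the $R'$-structures, the equations (b), equations saying that $g$ divides a power of $t_1\cdots t_b$, and the property of being an $h$-covering. All of these descend to a finitely generated $A$-subalgebra $A_1\subset\widehat A$. Artin approximation \cite{Po} gives an $A$-homomorphism $A_1\to A$ congruent to the inclusion modulo $\mathfrak m^2$. Base change along it gives an $h$-covering of $\Spec A$ satisfying (b) and (c), and satisfying (a) along the closed fibers. Descend it to an \'etale neighborhood of $x$. Condition (a) is open by quasi-excellence, so (H) completes Step 2.

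\emph{Step 3. The general case.}

We may assume that $X$ is integral. By Gabber's theorem \cite[VII]{ILO}, it has an $h$-covering by regular integral schemes which are dominant and generically finite over $X$. The closed points of their fibers over $x$ have small residue fields, and their local rings have dimension at most $d$. Apply Step 2 or the induction hypothesis at these points, and then (H).
\end{proof}

\section{The complexes $R\Psi_{\cX,\cZ}\Lambda$}
\subsection{Construction}\label{sec:constr}
From now on $k$ is separably closed. Unless stated otherwise, formal schemes are locally noetherian over $\Spf R$, with quasi-excellent reduction. By (B), their affine coordinate rings are quasi-excellent.

Let $\cU=\Spf A$ be \'etale over $\cX$, and put $X=\Spec A$. Let $Z_a\subset X_s$ correspond to $\cZ_a$, and let $j\colon Z_2\setminus Z_1\to X_s$ be the immersion. Define $R\Psi_{\cX,\cZ}\Lambda$ as the sheafification of
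\begin{equation}\label{def}
\cU\longmapsto R\Gamma(X_s,Rj_*Rj^!R\psi_X\Lambda).
\end{equation}
If $\Spf A'\to\Spf A$ is \'etale, then $A'$ is the completion of an \'etale $A$-algebra, so $A\to A'$ is regular. By (C) and (D), the restriction of \eqref{def} to $\cU$ is therefore the functor of derived sections of $(Rj_*Rj^!R\psi_X\Lambda)|_{\cU_\red}$. These are the local complexes glued in \cite[\S3.1]{Mi}, with the same transition maps. So we recover Mieda's complex when it is defined.

A morphism $f\colon\cX'\to\cX$ induces $\varphi_f\colon f_\red^*R\Psi_{\cX,\cZ}\Lambda\to R\Psi_{\cX',f^{-1}\cZ}\Lambda$. If $(\cX,\cZ)$ is obtained by completing a quasi-excellent scheme $X$ and a pair $Z_1\subset Z_2$ along $Y\subset X_s$, then (C) gives
\begin{equation}\label{alg}
R\Psi_{\cX,\cZ}\Lambda=(Rj_*Rj^!R\psi_X\Lambda)|_Y.
\end{equation}
Thus parts i) and ii) of \cite[Theorem 1.1]{Mi} remain valid.

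Let $t(\cX)_\eta$ be the locus $\varpi\neq0$ in the adic space of $\cX$, and let $\lambda\colon t(\cX)_\eta\to\cX_\red$ be the specialization morphism of \'etale sites. For $\W$ \'etale over $t(\cX)_\eta$, put
\[
R\Gamma(\W_{\ol\eta},\Lambda)=R\Gamma(\W,\cC),\qquad R\Psi^\ad_\cX\Lambda=R\lambda_*\cC.
\]
For quasi-compact quasi-separated $\W$, the first complex is $\varinjlim R\Gamma(\W_{F'},\Lambda)$ over the finite extensions $F'\subset\ol F$. Hence these are the usual objects when $\cX$ is special. The pull-backs $R\Gamma(\Spec A[1/\varpi],\cC)\to R\Gamma(t(\cU)_\eta,\cC)$ define $\varepsilon^*$.

\subsection{Finiteness}
\begin{thm}\label{fin}
Assume that $k$ is perfect. For every quasi-excellent noetherian $R$-scheme $X$ and every $q$, the sheaf $R^q\psi_X\Lambda$ is constructible.
\end{thm}

The residue fields of $X$ need not be small, so we shall have to enlarge the base ring. In the next lemma, nearby cycles are still taken over $R$.

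\begin{lem}\label{ss}
Let $k$ be perfect, and let $R\to R_1$ be an extension of complete discrete valuation rings with perfect residue fields. If $(X,X_s)$ is semistable over $R_1$, then $R^q\psi_X\Lambda$ is constructible.
\end{lem}
\begin{proof}
Let $R'$ be the finite extension of $R_1$ in the definition, $F'$ its fraction field and $I'$ its inertia group. The kernel $N$ of $I'\to G$ has pro-order prime to $\ell$, because the map on tame inertia is injective. The image is open. Indeed, its fixed field embeds in the maximal unramified extension of $F'$, and the degree of a finite extension of $F$ equals its ramification index.

Let $\cC'$ be the module of locally constant functions on $I'$. As an $I'$-module, $\cC$ is a finite sum of copies of $\cC'^N$. The latter is a direct summand of $\cC'$ containing the constants. In particular, $\cC^{I'}$ is finite and lies in a finite $G$-submodule $\cC_0\subset\cC$.

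Let $O$ be the strict henselization of $X$ at a point of $X_s$. After absorbing units, we have $\varpi'=t_1\cdots t_a$, where the $t_i$ are part of a regular system of parameters of $O$. The map to $O$ from the local ring of $R'[T_1,\dots,T_a]/(T_1\cdots T_a-\varpi')$ at the origin is flat with geometrically regular closed fiber. It is therefore regular, by Andr\'e's theorem \cite{An}. By (C) and the classical computation for this standard semistable scheme \cite[\S1.1]{Sa}, the map
\[
H^q(\Spec O[1/\varpi],\Lambda)\longrightarrow H^q(\Spec O[1/\varpi],\cC')
\]
is surjective. The same then holds with $\cC'^N$ in place of $\cC'$. Thus $\cH^q\Theta_X\cC_0\to R^q\psi_X\Lambda$ is surjective on every stalk. Its source is constructible by (A), so its target is too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fin}]
By noetherian induction, it suffices to prove constructibility on a dense open subset of $\ol{\{x\}}$ for each $x\in X_s$. We may assume that $X=\Spec A$ and that $\ol{\{x\}}=\Spec A/\mathfrak p$ is normal. By (B) and (C), we may also assume that $A$ is $\mathfrak p$-adically complete.

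Put $k_1=\kappa(x)^{p^\infty}$ in characteristic $p$, and $k_1=k$ in characteristic zero. This field is perfect, and it lies in $A/\mathfrak p$ by normality. Let $R_1$ be a complete discrete valuation ring over $R$ with uniformizer $\varpi$ and residue field $k_1$. By formal smoothness, $R_1\to A/\mathfrak p$ lifts to an $R$-homomorphism $R_1\to A$. Over $R_1$, the field $\kappa(x)$ is small.

For any $X'$ of finite type over $X$, the pair $(X',X'_s)$ becomes uniformizable over $R_1$ after shrinking $X$ around $x$. To see this, reduce to affine $X'$ and then, by compactifying, to projective $X'$. Proposition \ref{unif}, applied at the closed points of $X'_x$, gives a uniformizable neighborhood of $X'_x$. By properness it contains the inverse image of a neighborhood of $x$.

After finitely many such shrinkings we obtain an $h$-hypercovering $a\colon X_\bullet\to X$ with terms of finite type. For $m\le q$, the term $X_m$ is a finite disjoint union of semistable schemes over $R_1$ and schemes with empty generic fiber. Cohomological descent for $h$-hypercoverings \cite[XII]{ILO} applies to $j_{X!}\cC$ on $X$ and to $\cC$ on $X_\eta$. Since $R\psi_X\Lambda$ is the cone of $j_{X!}\cC\to Rj_{X*}\cC$, we get a spectral sequence
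\[
E_1^{m,n}=R^n(a_{m,s})_*R\psi_{X_m}\Lambda\Longrightarrow R^{m+n}\psi_X\Lambda.
\]
The terms with $m\le q$ are constructible by Lemma \ref{ss} and (A).
\end{proof}

Together with (A) and \eqref{alg}, this proves Theorem \ref{main} iv).

\subsection{Nearby cycles of tubes}\label{sec:tubes}
Let $X$ be a quasi-excellent noetherian $R$-scheme, $J\ni\varpi$ a coherent ideal, and $Y=V(J)$. Write $i\colon Y\to X_s$ and $u\colon X_s\setminus Y\to X_s$ for the immersions. Let $L\in D^+(X_\eta,\Lambda)$.

Let $B\to X$ be proper and an isomorphism over $X_\eta$, with $\varpi\cO_B$ and $J\cO_B$ invertible. Put
\[
W_n=\Spec_B\cO_B[\varpi J^{-n}],\qquad C_n=V(\varpi J^{-n})\subset W_{n,s},
\]
and let $q_n\colon W_{n,s}\to X_s$ be the projection. The morphism $C_n\to B$ is a closed immersion. If $z$ is a local generator of $J\cO_B$, then $(\varpi/z^n)^{n+1}=\varpi(\varpi/z^{n+1})^n$. Hence
\begin{equation}\label{inter}
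\text{the image of $W_{n+1,s}\to W_{n,s}$ lies in $C_n$.}
\end{equation}

The following lemma is an instance of excision for Milnor squares; compare \cite{BM}.

\begin{lem}\label{exc}
The restriction maps give isomorphisms
\[
Ru_*u^*\Theta_XL\xleftarrow{\ \cong\ }\varinjlim_nRq_{n*}\Theta_{W_n}L\xrightarrow{\ \cong\ }\varinjlim_nRq_{n*}\bigl((\Theta_{W_n}L)|_{C_n}\bigr).
\]
\end{lem}
\begin{proof}
The right arrow is an isomorphism by \eqref{inter}. For the left one, proper base change reduces us to $X=B$. We compare sections over an affine \'etale $\Spec A\to X$ on which $J=(z)$. Put
\[
A_\infty=\bigcup_nA[\varpi/z^n]=A+\mathfrak a,\qquad\mathfrak a=\varpi A[1/z].
\]
Denote henselization along $\varpi$ by $(-)^h$. By (D), the two complexes of sections are the cohomology of $L$ on $A_\infty^h[1/\varpi]$ and on $A[1/z]^h[1/\varpi]$. We show that these rings coincide.

Since $\mathfrak a^2\subset\varpi A_\infty\subset\mathfrak a$, the ring $A_\infty^h$ is also the henselization along $\mathfrak a$. Multiplication by $z$ is bijective on $\mathfrak aA_\infty^h=\mathfrak a\otimes_{A_\infty}A_\infty^h$. So this is also an ideal of $A_\infty^h[1/z]$, and it is henselian there by (D). Moreover $A_\infty^h[1/z]$ is ind-\'etale over $A[1/z]$, with the same reduction modulo $\varpi$. Therefore $A_\infty^h[1/z]=A[1/z]^h$. As $z$ divides $\varpi$, the claim follows.
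\end{proof}

Now let $b_n\colon B_n\to X$ be the blow-up along $\varpi\prod_{m=1}^n(J^m+(\varpi))$. Let $e_n\colon V_n\to B_n$ be the open subscheme on which $J^n\cO\subset\varpi\cO$, and let $\pi_n\colon(V_{n,s})_\red\to Y$ be the projection. The open subscheme of $B_n$ on which $\varpi\in J^n\cO$ is the scheme $W_n$ attached to $B=B_1$, and $B_n\setminus V_n=C_n$. The inverse image of $V_n$ in $B_{n+1}$ is open in $V_{n+1}$. Hence the complexes $R\pi_{n!}\Theta_{V_n}L$ form a direct system, and the complexes
\[
K_n(L)=R\pi_{n*}\Theta_{V_n}L
\]
form an inverse system.

\begin{prop}\label{tube}
\begin{enumerate}
\item The natural map $\varinjlim_nR\pi_{n!}\Theta_{V_n}L\to Ri^!\Theta_XL$ is an isomorphism.
\item If $L$ is a constructible sheaf, then $i^*\Theta_XL\to(K_n(L))_n$ is a pro-isomorphism.
\end{enumerate}
\end{prop}
\begin{proof}
Put
\[
M_n(L)=Rb_{n*}e_{n!}Rj_{V_n*}L,\qquad N_n(L)=Rb_{n*}Re_{n*}j_{V_n!}L.
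\]
These complexes do not change if $B_n$ is replaced by $B_m$, $m\ge n$, and $V_n$ by its inverse image. So any transition map between them comes from an inclusion of two open subsets of one scheme $B_m$. We have a direct system of triangles
\[
M_n(L)\longrightarrow Rj_{X*}L\longrightarrow Rq_{n*}\bigl((\Theta_{W_n}L)|_{C_n}\bigr).
\]
By Lemma \ref{exc}, the limit of the third terms is $Ru_*u^*\Theta_XL$. Restricting to $X_s$ gives i). Let $\iota\colon Y\to X$ be the immersion. The functor $R\iota^!$ kills the second term and the limit of the third terms, so
\begin{equation}\label{indzero}
\varinjlim_n\cH^qR\iota^!M_n(L)=0\quad\text{for all }q.
\end{equation}

The fiber of the map in ii) is $\iota^*N_n(L)$, which is constructible by (A). Fix $n$ and $q$. The images of $\cH^q\iota^*N_m(L)$ in $\cH^q\iota^*N_n(L)$ form a decreasing sequence of constructible sheaves. By compactness of the constructible topology, it suffices to show that each stalk of this sequence is eventually zero. By (C), we may therefore assume that $X$ is the spectrum of a complete local ring.

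Duality (A) now identifies $(\iota^*N_n(L))_n$ with the dual of $(R\iota^!M_n(DL))_n$. The latter system lies in $D^b_c$ and is uniformly bounded below. By \eqref{indzero} and the noetherian property of constructible sheaves, each term has a transition map which vanishes on all cohomology sheaves. If the initial term lies in $D^{\le b}$, a composite of $c$ such maps factors through $\tau_{\le b-c}$ of its target. So it is zero for large $c$. Dualizing gives ii).
\end{proof}

\section{Comparison with rigid geometry}
\subsection{Comparison with Berkovich's nearby cycle}
Let $\cI\ni\varpi$ be an ideal of definition of $\cX$. Let $\U_n\subset t(\cX)_\eta$ be the open set where $|z|^n\le|\varpi|$ for all local sections $z$ of $\cI$, and put $\lambda_n=\lambda|_{\U_n}$. The $\U_n$ form an increasing covering, so $R\Psi^\ad_\cX\Lambda=R\varprojlim R\lambda_{n*}\cC$. Theorem \ref{main} i) thus follows from the next result.

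\begin{thm}\label{comp}
If $\cX$ is quasi-compact and satisfies $(*)$, then $R\Psi_\cX\Lambda\to(R\lambda_{n*}\cC)_n$ is a pro-isomorphism.
\end{thm}
\begin{proof}
We may assume that $\cX=\Spf A$, with $\cI$ given by $I\subset A$. Apply Section \ref{sec:tubes} to $X=\Spec A$ and $J=I$. The $\varpi$-adic completion of $V_n$ has generic fiber $\U_n$. By (E), the map in question is $i^*\Theta_X\cC\to(K_n(\cC))_n$. Let $E_n(L)$ be the fiber of $i^*\Theta_XL\to K_n(L)$.

Let $G'\subset G$ be an open normal subgroup. It is an extension of $\Z_\ell$ by a group $Q$ of pro-order prime to $\ell$. If $\sigma$ generates $G'/Q$, the sequence
\[
0\to\cC^{G'}\to\cC^Q\xrightarrow{\sigma-1}\cC^Q\to0
\]
is exact, and $\cC^Q$ is a direct summand of $\cC$. For each of the functors $E=i^*\Theta_X$, $K_n$, $E_n$ we obtain a natural exact sequence
\begin{equation}\label{hs}
0\to\bigl(\cH^{q-1}E(\cC)\bigr)_{G'}\to\cH^qE(\cC^{G'})\to\bigl(\cH^qE(\cC)\bigr)^{G'}\to0.
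\end{equation}
Also $\cH^qE(\cC)=\varinjlim_{G'}\cH^qE(\cC^{G'})$. The sheaf $\cC^{G'}$ is constructible, so Proposition \ref{tube} ii) applies to it.

Suppose that $k$ is perfect, and put $H_n=\cH^qE_n(\cC)$. This sheaf is constructible, by (A) and Theorem \ref{fin} for $X$ and $V_n$. Given $n$, we can therefore choose $G'$ acting trivially on $H_n$. By \eqref{hs}, the system $((H_m)_{G'})_m$ is pro-zero. The transition map $H_m\to H_n=(H_n)_{G'}$ factors through $(H_m)_{G'}$, so it vanishes for large $m$. This proves the theorem for perfect $k$.

Suppose now that $\cX$ is special. Choose a complete discrete valuation ring $R_1$ over $R$ with uniformizer $\varpi$ and residue field $\ol k$. Completed base change to $R_1$ does not change the \'etale site of $\cX_\red$. Nor does it change $K_n(\cC)$, by invariance of cohomology under extension of algebraically closed ground fields \cite[Theorem 7.6.1]{B93}. By the first case, $(\cH^qK_n(\cC))_n$ is pro-isomorphic to its limit $H^q$. This limit embeds in the constructible sheaf $\cH^qK_n(\cC)$ for large $n$, so $G$ acts on it through a finite quotient.

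Put $\Phi^q=i^*R^q\psi_X\Lambda$. Compare \eqref{hs} for $i^*\Theta_X$ with the limit of \eqref{hs} for $K_n$. The middle terms agree by Proposition \ref{tube} ii). Hence $(\Phi^q)^{G'}\to(H^q)^{G'}$ is surjective for all $G'$, so $\Phi^q\to H^q$ is surjective for all $q$. The map on the left terms is then surjective. The snake lemma shows that $(\Phi^q)^{G'}\to(H^q)^{G'}$ is injective. Taking the union over $G'$ gives $\Phi^q\cong H^q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} ii)]
We construct the isomorphism functorially for $\cX=\Spf A$; this suffices by \eqref{def}. Put $X=\Spec A$ and $Y=\cX_\red$, and let $J_a$ be the ideal of $Z_a$. Let $B$ be the blow-up of $X$ along $\varpi J_1J_2$. Let $W_n^a$ and $C_n^a$ be the schemes of Section \ref{sec:tubes} attached to $B$ and $J_a$. There are natural maps $W_n^2\to W_n^1$. The completion of $W_n^a$ along the inverse image of $Y$ satisfies $(*)$, and its generic fiber is $\W_n(\cZ_a)$. Consider the maps
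\begin{align*}
R\Gamma(X_s\setminus Z_a,R\psi\Lambda)&\xleftarrow{(1)}\varinjlim_nR\Gamma(W^a_{n,s},R\psi\Lambda)\\
&\xrightarrow{(2)}\varinjlim_nR\Gamma(W_n^a\times_XY,R\psi\Lambda)
\xrightarrow{(3)}\varinjlim_nR\Gamma\bigl(\W_n(\cZ_a)_{\ol\eta},\Lambda\bigr).
\end{align*}
The map (1) is an isomorphism by Lemma \ref{exc}. By \eqref{inter}, we may replace $W^a_{n,s}$ by $C_n^a$ on both sides of (2). Since $C_n^a$ is proper over $X$, proper base change and (D) show that (2) is an isomorphism. The map (3) is an isomorphism by \eqref{alg} and Theorem \ref{comp}.

Now take the fibers of the restriction maps from $a=1$ to $a=2$. On the left we obtain \eqref{def}. On the right we obtain the limit of the relative cohomology complexes.
\end{proof}

\subsection{Compactly supported cohomology}
Let $\cX$ be special and separated. On both sides of Theorem \ref{main} iii), $H^q_c$ means the inductive limit over quasi-compact open subsets. This agrees with Huber's definition for taut spaces \cite[Proposition 5.4.5]{Hu}, and in particular when $\cX$ is quasi-compact \cite[\S4.2]{Mi}.

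As noted in the introduction, the isomorphism in the next lemma is known. We give a construction which exhibits the compatibilities we need.

\begin{lem}\label{xi}
For a separated flat $\varpi$-adic formal scheme $\cV$ of finite type over $R$, there is an isomorphism
\[
\xi_\cV\colon H^q_c(\cV_\red,R\Psi^\ad_\cV\Lambda)\xrightarrow{\ \cong\ }H^q_c\bigl(t(\cV)_{\ol\eta},\Lambda\bigr),
\]
compatible with proper pull-back and with push-forward by open immersions.
\end{lem}
\begin{proof}
Choose a reduced compactification $j\colon Y=\cV_\red\to\ol Y$ whose boundary is a Cartier divisor. For an affine open $\ol U\subset\ol Y$, write $\cV|_{\ol U\cap Y}=\Spf A$. Let $A_0\subset A$ be the inverse image of $\cO(\ol U)\subset\cO(\ol U\cap Y)$. It is an open, $\varpi$-adically complete subring with $A_0[1/\varpi]=A[1/\varpi]$, and its formation commutes with completed localization. So the $\Spf A_0$ glue to a formal scheme $\ol\cV$ with reduction $\ol Y$, containing $\cV$ as an open subset. It need not be noetherian, but it is of type (S) in the sense of \cite[\S1.9]{Hu}.

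Its generic fiber $\ol{\mathbb V}$ is quasi-compact, quasi-separated and locally of $^+$weakly finite type over $F$. Let $(K,K^+)$ be an affinoid field over $(F,R)$. Extending a map $\Spa(K,K^\circ)\to\ol{\mathbb V}$ to $\Spa(K,K^+)$ amounts to giving a center on $\ol Y$ for the valuation ring $K^+/K^{\circ\circ}$. Such a center exists and is unique. Hence $\ol{\mathbb V}$ is proper, by the valuative criterion \cite[\S1.3]{Hu}.

Let $j'\colon t(\cV)_\eta\to\ol{\mathbb V}$ be the inclusion. For formal schemes of type (S), direct image under specialization commutes with extension by zero \cite[Corollary 3.5.11 ii)]{Hu}. This gives
\[
H^q(\ol Y,j_!R\lambda_*\cC)\cong H^q(\ol{\mathbb V},j'_!\cC)=H^q_c\bigl(t(\cV)_{\ol\eta},\Lambda\bigr).
\]
For a morphism $\cV'\to\cV$, compatible compactifications of the reductions give $\ol{\cV'}\to\ol\cV$. If the morphism is proper, the inverse image of $\cV$ is $\cV'$, and the construction commutes with pull-back. Applied to the identity, this proves independence of $\ol Y$. For an open $\cV'\subset\cV$, the same argument applied to the blow-up of $\ol Y\setminus\cV'_\red$ shows that $\xi_{\cV'}$ can be computed on $\ol\cV$. This gives compatibility with push-forward.
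\end{proof}

\begin{proof}[Proof of Theorem \ref{main} iii)]
First let $\cX$ be quasi-compact, and let $\cI$ be its largest ideal of definition. The $\cI$-adic completions of the schemes $V_n\subset B_n$ of Section \ref{sec:tubes}, for $J=\cI$, glue to formal schemes $\cV_n\subset\mathcal B_n$ over $\cX$. Lemma \ref{xi} applies to $\cV_n$, whose generic fiber is $\U_n$.

By \eqref{alg} and proper base change, $R\Psi_{\cX,c}\Lambda=Rb_{n*}R\Psi_{\mathcal B_n,c}\Lambda$. The restriction of $R\Psi_{\mathcal B_n,c}\Lambda$ to $\cV_n$ is $R\Psi^\ad_{\cV_n}\Lambda$, by (E). Extension by zero therefore gives a morphism
\[
\varinjlim_nR\pi_{n!}R\Psi^\ad_{\cV_n}\Lambda\longrightarrow R\Psi_{\cX,c}\Lambda.
\]
On affine open subsets this is the isomorphism of Proposition \ref{tube} i). Consequently
\begin{align*}
H^q_c(\cX_\red,R\Psi_{\cX,c}\Lambda)&\cong\varinjlim_nH^q_c(\cV_{n,\red},R\Psi^\ad_{\cV_n}\Lambda)\\
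&\cong\varinjlim_nH^q_c(\U_{n,\ol\eta},\Lambda)=H^q_c\bigl(t(\cX)_{\ol\eta},\Lambda\bigr).
\end{align*}
Here each transition map is a proper pull-back followed by an open push-forward, so it is compatible with Lemma \ref{xi}. The construction commutes with isomorphisms, open immersions and the action of $G$. Passing to the limit over quasi-compact open subsets gives the general case.
\end{proof}

\subsection{Continuity}
\begin{thm}\label{cont}
Let $\cX$ and $\cX'$ be quasi-compact and satisfy $(*)$, with pairs $\cZ$ and $\cZ'$. Let $\cI'$ be the largest ideal of definition of $\cX'$. For every constructible subsheaf $\mathcal F\subset R^q\Psi_{\cX,\cZ}\Lambda$ there is $N\ge1$ with the following property. If two $R$-morphisms $f,g\colon\cX'\to\cX$ agree modulo $\cI'^N$ and $f^{-1}\cZ=g^{-1}\cZ=\cZ'$, then $\varphi_f$ and $\varphi_g$ induce the same map
\[
f_\red^*\mathcal F\longrightarrow R^q\Psi_{\cX',\cZ'}\Lambda.
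\]
If $k$ is perfect, one can take $\mathcal F=R^q\Psi_{\cX,\cZ}\Lambda$.
\end{thm}

We first prove a form, with supports, of Berkovich's $\varpi$-adic continuity theorem \cite{B94}.

\begin{lem}\label{adic}
Let $T$ be a separated noetherian $R$-scheme, $E\subset T_s$ a closed subset and $c\in H^q_E(T_s,R\psi_T\Lambda)$. There is $M\ge1$ such that, for every flat $\varpi$-adic formal scheme $\mathcal T'$ and any $R$-morphisms $f,g\colon\mathcal T'\to T$ which agree modulo $\varpi^M$, we have $f^*c=g^*c$ in $H^q_{f^{-1}E}(\mathcal T'_\red,R\Psi_{\mathcal T'}\Lambda)$.
\end{lem}
\begin{proof}
By noetherian approximation, $(T,E,c)$ comes from a separated scheme of finite type over $R$. We may thus assume that $T$ is of finite type, and also that it is flat. Let $\Delta$ be the ideal of the diagonal in $T\times_RT$, and put
\[
T_M=\Spec_{T\times_RT}\cO[\varpi^{-M}\Delta],\qquad T_\infty=\varprojlim_MT_M.
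\]
The projections $p_1,p_2\colon T_M\to T$ agree on the special fiber.

The diagonal $\delta\colon T\to T_\infty$ is defined by the uniquely $\varpi$-divisible ideal $\mathfrak d=\Delta[1/\varpi]$. So it is an isomorphism on special fibers. If $O$ is a strict henselization of $T_\infty$ at a point of the special fiber, then $\mathfrak dO$ is an ideal of both $O$ and $O[1/\varpi]$. By (D), it is henselian in both, and $\delta$ induces an isomorphism on nearby cycles. Since $\delta^*(p_1^*c-p_2^*c)=0$, the class $p_1^*c-p_2^*c$ vanishes on $T_\infty$, hence on some $T_M$. If $f\equiv g$ modulo $\varpi^M$, then $(f,g)$ factors through $T_M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cont}]
By Theorem \ref{main} ii), there is $n$ such that $\mathcal F$ is generated by the images of finitely many classes
\[
c\in H^q(\cU_\red,R\Psi^\ad_{\cU,\cZ,n}\Lambda),
\]
with $\cU=\Spf A$ \'etale over $\cX$. It suffices to treat one such class.

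Let $K'_m$ be defined like $R\Psi^\ad_{\cX',\cZ',n}\Lambda$, using the sets $\W_n(\cZ'_a)\cap\U'_m$, where $\U'_m$ is attached to $\cI'$. Over an affine open subset of $\cX'$, apply Theorem \ref{comp} to the completions of the schemes $W^a_n$, and take direct images and fibers. We find that $R\Psi^\ad_{\cX',\cZ',n}\Lambda\to(K'_m)_m$ is a pro-isomorphism. Fix $m$ for which it is injective on $\cH^q$. This choice does not depend on $f$ and $g$.

Let $I$ be the largest ideal of definition of $A$, and put $\mathfrak b_a=J_a^n+(\varpi)$. Let $T$ be the blow-up of $\Spec A[I^m/\varpi]$ along $\mathfrak b_1\mathfrak b_2$, where $A[I^m/\varpi]\subset A[1/\varpi]$. Let $T^a\subset T$ be the open subscheme on which $J_a^n$ generates $\mathfrak b_a\cO_T$. Its $\varpi$-adic completion has generic fiber $\W_n(\cZ_a)\cap\U_m\subset t(\cU)_\eta$. By (E), the restriction of $c$ to this pair of open sets is a class in $H^q_E(T_s^1,R\psi\Lambda)$, where $E=T_s^1\setminus T_s^2$. Let $M$ be given by Lemma \ref{adic} for this class, and put $N=m(M+2)$.

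Let $f,g$ be as in the theorem, and put $\cU'=\cU\times_{\cX,f}\cX'$. By \'etaleness, $f$ and $g$ lift to maps $\cU'\to\cU$ which agree modulo $\cI'^N$. Performing the construction of $T^1$ on $\cU'$ and completing gives a flat $\varpi$-adic formal scheme $\mathcal T'$. Both maps lift to $\mathcal T'\to T^1$.

Their pull-backs of elements of $A$ agree modulo $\varpi^{M+2}$, because $\cI'^m\cO_{\mathcal T'}\subset\varpi\cO_{\mathcal T'}$. The standard affine charts of $T$ are generated over $A$ by fractions $a/b$, where $a,b\in A$ and $b$ divides $\varpi$ on the chart. It follows that the two maps have the same inverse image of each chart, and that the pull-backs of $a/b$ agree modulo $\varpi^M$. By Lemma \ref{adic}, $f^*c$ and $g^*c$ have the same image in $\cH^qK'_m$. By the choice of $m$, they define the same section of $R^q\Psi_{\cX',\cZ'}\Lambda$.
\end{proof}

The divisibility argument in the next proof goes back to Berkovich \cite{B94,B96}.

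\begin{proof}[Proof of Theorem \ref{main} v)]
Let $\cI$ be the largest ideal of definition. Let $\Gamma_N$ be the group of $R$-automorphisms of $(\cX,\cZ)$ which are trivial modulo $\cI^N$. The affine coordinate rings of $\cX$ are finite-dimensional, so $R\Psi_{\cX,\cZ}\Lambda$ is bounded by (A). By Theorem \ref{cont}, some $\Gamma_N$ with $N\ge2$ acts trivially on all $R^q\Psi_{\cX,\cZ}\mathbb F_\ell$. Filter $\Lambda$ by powers of $\ell$ and use the truncation triangles. We see that $g-1$ is nilpotent on $R\Psi_{\cX,\cZ}\Lambda$, with an exponent independent of $g\in\Gamma_N$. Hence there is $e$, depending on $r$, such that $g^{\ell^e}$ acts trivially for all $g\in\Gamma_N$.

It remains to show that $\Gamma_N$ is $\ell$-divisible. On an affine open $\Spf A$ we have $(g-1)I^m\subset I^{m+1}$. So for $t\in\Z[1/\ell]$ the series
\[
g^t=\sum_{i\ge0}\binom ti(g-1)^i
\]
converges; its coefficients lie in $\Z[1/\ell]$. Modulo any power of $I$, the identities $g^t(ab)=g^t(a)g^t(b)$ and $g^tg^{t'}=g^{t+t'}$ are finite linear relations between binomial coefficients. They hold for all natural numbers $t,t'$, so they hold identically. The map $g^t$ is $R$-linear, preserves the ideals of $\cZ_1$ and $\cZ_2$, and is trivial modulo $I^N$. These maps glue to elements of $\Gamma_N$. Thus $\mathcal J=\cI^N$ works for every $r$.
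\end{proof}

\begin{cor}
Let $k$ be perfect, and let $\cX$ be special and quasi-compact with separated reduction. If a locally profinite group acts continuously on $\cX$ over $R$ and preserves $\cZ$, then its action on $H^q_c(\cX_\red,R\Psi_{\cX,\cZ}\mathbb Q_\ell)$ has open kernel.
\end{cor}
\begin{proof}
The subgroup acting trivially modulo $\mathcal J$ is open. It acts trivially on all the finite groups $H^q_c(\cX_\red,R\Psi_{\cX,\cZ}\Z/\ell^r\Z)$, hence on their limit.
\end{proof}

\subsection{A counterexample over an imperfect residue field}
Let $p$ be an odd prime, $\ell\equiv1\pmod p$ and $\Lambda=\mathbb F_\ell$. Fix a nontrivial character $\mathbb F_p\to\Lambda^\times$, and write $\mathcal L(\phi)$ for the rank one sheaf attached to $y^p-y=\phi$. Let $m$ run over the positive integers prime to $p$. Let $k$ be a separable closure of $\mathbb F_p((a_m)_m)$, the field of rational functions in variables $a_m$. Put
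\[
R=k[[\varpi]],\qquad A=\ol k[[\varpi,T]],\qquad\phi_m=\frac{(T^m-\varpi)^2}{\varpi^3}.
\]
By Hensel's lemma, there is a unique continuous homomorphism $R\to A$ which induces the inclusion of residue fields and satisfies
\[
\varpi\longmapsto\varpi,\qquad a_m\longmapsto a_m-a_m^{1/p}\varpi^{p-1}+\varpi^p\phi_m.
\]
Let $\cX=\Spf A$ with the $(\varpi,T)$-adic topology. It is an excellent formal scheme. Its generic fiber is the open unit disc $\mathbb D$ over $K=\ol k((\varpi))$.

\begin{prop}
For this $\cX$, the morphism $\varepsilon^*$ is not an isomorphism.
\end{prop}
\begin{proof}
Let $P\subset G$ be the wild inertia group, and let $\chi_m$ be the character of $G$ given by $\mathcal L(a_m/\varpi^p)$. For $m\ne m'$, the element $a_m-a_{m'}$ is not a $p$th power in $k$, so $\chi_m\neq\chi_{m'}$. As $G/P$ has pro-order prime to $p$, the restrictions $\chi_m|_P$ are distinct. The $\chi_m|_P$-isotypic part of $\cC$ is $\cC_m\cong\chi_m\otimes\cC^P$, and $\bigoplus_m\cC_m$ is a direct summand of $\cC$. The image of $a_m/\varpi^p$ in $A[1/\varpi]$ is $b^p-b+\phi_m$, with $b=a_m^{1/p}/\varpi$. So the cohomology of $\cC_m$ is that of $\mathcal L(\phi_m)$ after adjoining all prime-to-$p$ roots of $\varpi$.

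On $\U_n=\{|T|^n\le|\varpi|\}$, the function $\phi_m-1/\varpi$ is topologically nilpotent if $m\ge3n$. Then $\mathcal L(\phi_m)\cong\mathcal L(1/\varpi)$ on $\U_n$. This sheaf comes from a character of the Galois group of $K$ which is nontrivial on wild inertia. A closed disc is geometrically acyclic, so $R\Gamma(\U_n,\cC_m)=0$ for $m\ge3n$. Therefore
\[
R\Gamma\Bigl(\mathbb D,\bigoplus_m\cC_m\Bigr)=R\varprojlim_n\prod_mR\Gamma(\U_n,\cC_m)=\prod_mR\Gamma(\mathbb D,\cC_m).
\]
On $\Spec A[1/\varpi]$, cohomology commutes with direct sums. Put $H_m=H^1(\Spec A[1/\varpi],\cC_m)$. If $\varepsilon^*$ were an isomorphism, the pull-back would be one for every direct summand of $\cC$. Then $\bigoplus_mH_m\to\prod_mH_m$ would be bijective. So it suffices to show that $H_m\ne0$ for every $m$.

Adjoin $\tau$ with $\tau^{2m}=\varpi$, and blow up $\Spec\ol k[[\tau,T]]$ along $(T-\tau^2,\tau^{m+2})$. Let $E$ be the exceptional fiber, and let $\Psi$ be the tame nearby cycle complex of $\mathcal L(\phi_m)$ on the blow-up. Proper base change gives $H_m=H^1(E,\Psi)$. Consider the chart $T=\tau^2(1+\tau^mu)$. Its divisor $\tau=0$ is the open subset $\mathbb A^1=\Spec\ol k[u]$ of $E$. On this chart $\phi_m$ is regular and congruent to $m^2u^2$ modulo $\tau$. By absolute purity \cite[XVI]{ILO}, $\Psi|_{\mathbb A^1}=\mathcal L(m^2u^2)$. The composite
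\[
H^1_c\bigl(\mathbb A^1,\mathcal L(m^2u^2)\bigr)\longrightarrow H^1(E,\Psi)\longrightarrow H^1\bigl(\mathbb A^1,\mathcal L(m^2u^2)\bigr)
\]
is an isomorphism of one-dimensional spaces, since this sheaf has Swan conductor $2$ at infinity. Hence $H_m\ne0$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\end{document}
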